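\documentclass[11pt]{article}
\usepackage{amsmath,slashed,booktabs}
\usepackage[margin=1in]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cF{{\cal F}}
\def\cP{{\cal P}}
\def\Li{{\rm Li}_2}

\begin{document}
\title{$R_b$ AT TWO LOOPS: GENERAL SCALAR AND FERMION CONTRIBUTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I extend the model-independent formula for the shift of the $Zb\bar b$ coupling from one loop to two. The result holds in the gaugeless limit for any number of scalars and fermions, with arbitrary masses, mixing among the loop particles, and color. It includes all Yukawa, cubic, quartic and gluon corrections, and reduces them to one known vacuum integral. It reproduces known standard model and charged Higgs results. For unmixed vectorlike particles, where the one-loop formula gives zero, it supplies the first nonvanishing term.
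\end{abstract}

New scalars and fermions that couple to the $b$ quark change $R_b$ by shifting its $Z$ coupling $g^b_L$. Bamert {\it et al.}~\cite{BBCLN} and Cline~\cite{Cline} computed the shift at one loop for arbitrary particles and mixing, neglecting $m_Z$. For one fermion $f$ and one scalar $\phi$, with Yukawa coupling $y$ and color factor $n_c$, they found
\be
\delta g^b_L=\frac{y^2n_c}{16\pi^2}\,(g^f_L-g^f_R)\,\cF(r),\qquad
\cF(r)=\frac{r}{r-1}-\frac{r\ln r}{(r-1)^2},\qquad r=\frac{m_f^2}{m_\phi^2}.
\label{cline}
\ee
Brod and Gorbahn~\cite{BG} later added vector bosons, again at one loop. A visible effect needs large couplings, and then the next order matters, especially at the precision of a Tera-$Z$ factory.

The two-loop results I know of are for particular models. They cover the standard model~\cite{Barbieri,FTJ,QCDSM,Dubovyk}, QCD corrections to charged Higgs loops~\cite{DS}, and QCD corrections to the chargino penguin with a decoupled gluino~\cite{BBKU}. Effective field theory gives two-loop logarithms~\cite{BGT}, but the remaining terms require two-loop matching. General two-loop formulas exist for self-energies~\cite{general}. Here I derive one for the $Zb\bar b$ vertex, eq.~(\ref{main}) below.

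\section{Methodology}

Three simplifications make the general calculation manageable.

(1) Work in the gaugeless limit~\cite{Barbieri}. The $Z$ is then a constant external field $Z_\mu$, all external momenta vanish, and the Goldstone bosons are massless scalars. As in ref.~\cite{Cline}, I omit vacuum polarization and take $b$ to be massless and unmixed with other fermions. Other scalars are taken to be massive, so no massless scalar couples $b$ to a massless fermion.

Gluons are kept, and $\delta g$ is the coefficient multiplying the amplitude of massless QCD. It is obtained by setting scaleless integrals to zero in $d=4-2\epsilon$ dimensions. The ${\cal O}(\alpha_s^2)$ graphs with no Yukawa coupling are not considered.

(2) Make the $b$ quark neutral. The $Z$ charge is $T_3-Q\sin^2\theta_W$. By the Ward identity an unbroken charge receives no correction at zero momentum, so we may replace the $Z$ charge by $T_3-\frac32Q$, which vanishes on $b_L$. We may further add any unbroken charge that vanishes on $b$. Call the resulting generator $T$ on fermions and $t$ on scalars. If the Euclidean one-particle-irreducible self-energy of $b$ in the external field is $\Sigma=i\,\delta Z\,\slashed p+i\,\Gamma\slashed Z+\dots$, then
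\be
\delta g=\Gamma/(1+\delta Z).
\label{ratio}
\ee
The same formula gives $\delta g^b_R$ if the generator is $T_3$.

(3) Use signed masses. Write any renormalizable model in terms of Weyl fermions $\psi$ and real scalars $\phi_i$, expanded about the tree-level minimum:
\be
-{\cal L}\supset\tfrac12\left[\psi(M+y^i\phi_i)\psi+{\rm h.c.}\right]
+\tfrac12x_i\phi_i^2+\tfrac16\lambda_{ijm}\phi_i\phi_j\phi_m
+\tfrac1{24}\lambda_{ijmn}\phi_i\phi_j\phi_m\phi_n .
\ee
On the doubled space $(\psi,\bar\psi)$ define the Hermitian matrices
\be
H=\begin{pmatrix}0&M^\dagger\\M&0\end{pmatrix},\qquad
Y^i=\begin{pmatrix}0&y^{i\dagger}\\y^i&0\end{pmatrix},\qquad
T=\begin{pmatrix}T_\psi&0\\0&-T_\psi^*\end{pmatrix}.
\ee
Gauge invariance reads $[T,Y^i]=Y^jt_{ji}$. I use a basis where $H$ is diagonal, with eigenvalues $\mu=\pm m$, and write $x=\mu^2$. The fermion labels $1,2,3,4$ and all scalar labels are summed and include color. The label $0$ is the external $b$, with $x_0=0$.

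The off-diagonal form of $H$ and $Y^i$ keeps track of chirality. The Feynman rules are therefore those of a theory without $\gamma_5$, with propagator $E_1(k)/(k^2+x_1)$, where $E_1(k)=\mu_1-i\slashed k$. A closed loop carries a trace over the doubled space and a Dirac trace normalized to ${\rm tr}\,1=1$. No $\epsilon$ tensor survives in it, since only three vectors are available.

Each vertex gives $-Y$ or $-\lambda$, and the graphs sum to $-\Sigma$. To first order in $Z_\mu$, one propagator is replaced by
\be
-iT_{12}\,\frac{E_1(k)\slashed ZE_2(k)}{(k^2+x_1)(k^2+x_2)}
\qquad{\rm or}\qquad
t_{ij}\,\frac{2Z\cdot k}{(k^2+x_i)(k^2+x_j)},
\label{insert}
\ee
where the scalar carries momentum $-k$ from $j$ to $i$. Let
\be
\eta=2/d,\qquad c=1-\eta,
\ee
and average over the direction of $Z_\mu$. A fermion insertion in the open line then contributes
$d^{-1}{\rm tr}[\gamma_\nu\cdots E_1\gamma_\nu E_2\cdots]$ to the numerator of $\Gamma$. A scalar insertion contributes $\eta\,k\cdot V$, where $-i\slashed V$ is the vector part of the Dirac string.

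After these steps every two-loop graph is a vacuum integral over momenta $k$, $l$ and $q=k-l$. Set $s=k^2$, $u=l^2$, $w=q^2$ and $p=k\cdot l$. Let $\int_k$ denote $16\pi^2\int d^dk/(2\pi)^d$ with the $\overline{\rm MS}$ scale $\mu_R$, and define
\be
\{N\}_{(x|y|z)}=\int_k\int_l\frac{N(s,u,w)}{(s+x)(u+y)(w+z)},\qquad
I=\{1\},\qquad J(x)=\int_k\frac1{s+x}.
\ee
All our numerators have degree at most two in $s,u,w$. For such $N$,
\be
\{N\}_{(x|y|z)}=N(-x,-y,-z)\,I(x,y,z)
+\left[\frac{N(-x,-y,-x-y)-N(-x,-y,-z)}{z-x-y}\,J(x)J(y)+{\rm cyclic}\right].
\label{reduce}
\ee
To prove this, expand $N$ in powers of the three denominators. The constant term gives $I$, and products of two different denominators are scaleless. The terms $(w+z)$ and $(w+z)^2$ give $J(x)J(y)$ and $(z-x-y)J(x)J(y)$ respectively, and likewise for the other two lines.

Several denominators with the same momentum are separated using
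\be
\prod_a\frac1{s+x_a}=\sum_a\frac1{s+x_a}\prod_{b\ne a}\frac1{x_b-x_a}.
\label{pf}
\ee
For coincident masses this becomes a derivative, taken with $N$ fixed. The basic integrals are known~\cite{vacuum}:
\begin{align}
J(x)&=(e^{\gamma_E}\mu_R^2)^\epsilon\,\Gamma(\epsilon-1)\,x^{1-\epsilon},\nonumber\\
I&=I_{\rm ren}+\frac{J(x)+J(y)+J(z)}{\epsilon}+\frac{x+y+z}2\left(\frac1{\epsilon^2}-\frac1\epsilon\right)+{\cal O}(\epsilon),\nonumber\\
\Delta\,\partial_zI&=(d-3)(z-x-y)I+J'(z)\left[(z-x+y)J(x)+(z+x-y)J(y)\right]-(d-2)J(x)J(y).
\label{basis}
\end{align}
Here $\Delta=x^2+y^2+z^2-2xy-2yz-2zx$, and $I_{\rm ren}$ is the dilogarithmic function familiar from the two-loop effective potential. Massless limits are taken at fixed $d$, where $J$ and its derivatives vanish.

\section{Results}

Write $D_1=1/(s+x_1)$ and $G_i=1/(s+x_i)$. At one loop the rules (\ref{insert}) give
\begin{align}
\Gamma_1&=\int_k\left[Y^i_{01}T_{12}Y^i_{20}\,(\mu_1\mu_2+cs)D_1D_2G_i
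+\eta s\,Y^i_{01}t_{ij}Y^j_{10}\,D_1G_iG_j\right],\nonumber\\
\delta Z_1&=\int_k\eta s\,Y^i_{01}Y^i_{10}\,D_1G_i^2 .
\label{oneloop}
\end{align}
The first line is the general formula of refs.~\cite{BBCLN,Cline}. The main result of this paper is its continuation,
\be
\boxed{\;\delta g=\frac{\Gamma_1}{16\pi^2}
+\frac{\Gamma_Y+\Gamma_S+\Gamma_{\rm tad}+g_s^2\,\Gamma_g-\delta Z_1\Gamma_1}{(16\pi^2)^2}\;}
\label{main}
\ee
with $\Gamma_Y$ given by Table~\ref{tY}, $\Gamma_S$ by eq.~(\ref{GS}), $\Gamma_{\rm tad}$ by eq.~(\ref{tad}) and $\Gamma_g$ by Table~\ref{tg}. The last term comes from expanding eq.~(\ref{ratio}). Equations (\ref{reduce})--(\ref{basis}) evaluate every term, so no integration remains.

The parameters in eq.~(\ref{main}) are bare. Since $\delta g$ is a matrix element of a conserved current, it needs no counterterm of its own. It is finite once the couplings and masses in $\Gamma_1$ are renormalized at one loop, in any scheme.

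To derive eq.~(\ref{main}), note that a two-loop self-energy without gluons has either one or three propagators on its open fermion line, or else two that are joined through a cubic vertex. Three propagators give the nested and crossed graphs. One gives a scalar self-energy insertion. Apart from these there are only tadpoles.

The Dirac algebra needs three functions. The scalar and vector parts of $E_1(k_1)E_2(k_2)E_3(k_3)$ are $S$ and $-i\slashed V$, where
\begin{align}
S(1,2,3)&=\mu_1\mu_2\mu_3-\mu_1\,k_2\!\cdot\! k_3-\mu_2\,k_1\!\cdot\! k_3-\mu_3\,k_1\!\cdot\! k_2,\nonumber\\
V(1,2,3)&=(\mu_2\mu_3-k_2\!\cdot\! k_3)k_1+(\mu_1\mu_3+k_1\!\cdot\! k_3)k_2+(\mu_1\mu_2-k_1\!\cdot\! k_2)k_3 .
\end{align}
For an antisymmetric product $\gamma^{(r)}$ of $r$ Dirac matrices, $\gamma_\nu\gamma^{(r)}\gamma_\nu=(-1)^r(d-2r)\gamma^{(r)}$. An insertion on an end propagator therefore gives $\mu_4S+c\,k\cdot V$. One on the middle propagator gives $W=d^{-1}{\rm tr}[\gamma_\nu E_1E_2\gamma_\nu E_3E_4]$, that is,
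\begin{align}
W(1,2,3,4)={}&(\mu_1\mu_2-k_1\!\cdot\! k_2)(\mu_3\mu_4-k_3\!\cdot\! k_4)
+c\,(\mu_1k_2+\mu_2k_1)\!\cdot\!(\mu_3k_4+\mu_4k_3)\nonumber\\
&+(1-2\eta)(k_1\!\cdot\! k_4\;k_2\!\cdot\! k_3-k_1\!\cdot\! k_3\;k_2\!\cdot\! k_4).
\end{align}
The open line carries momenta $(k,l,k)$ in the nested graph, $(k,q,-l)$ in the crossed graph and $(k,l)$ in the cubic one. Placing the $Z$ on each of the five lines in turn gives Table~\ref{tY}.

\begin{table}[t]
\centering\small
\caption{$\Gamma_Y$ is the sum over rows of the coupling times $\{N\}$. The last column lists the denominators containing $s$, $u$ and $w$. An argument $2_l$ means mass $\mu_2$ and momentum $l$. For starred rows add the complex conjugate, which is the mirror graph. Rows a--d are nested, e--g crossed and h--j cubic.}
\label{tY}
\medskip
\begin{tabular}{llll}
\toprule
&coupling&$N$&$(s|u|w)$\\
\midrule
a&$Y^i_{01}Y^m_{12}Y^m_{23}Y^j_{30}\,t_{ij}$&$\eta\,k\cdot V(1_k,2_l,3_k)$&$(13ij|2|m)$\\
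b&$Y^i_{01}Y^m_{12}Y^n_{23}Y^i_{30}\,t_{mn}$&$-\eta\,q\cdot V(1_k,2_l,3_k)$&$(13i|2|mn)$\\
c$^*$&$Y^i_{04}T_{41}Y^m_{12}Y^m_{23}Y^i_{30}$&$(\mu_4S+c\,k\cdot V)(1_k,2_l,3_k)$&$(134i|2|m)$\\
d&$Y^i_{01}Y^m_{12}T_{23}Y^m_{34}Y^i_{40}$&$W(1_k,2_l,3_l,4_k)$&$(14i|23|m)$\\
\midrule
e$^*$&$Y^i_{01}Y^m_{12}Y^j_{23}Y^m_{30}\,t_{ij}$&$\eta\,k\cdot V(1_k,2_q,3_{-l})$&$(1ij|3m|2)$\\
f$^*$&$Y^i_{04}T_{41}Y^m_{12}Y^i_{23}Y^m_{30}$&$(\mu_4S+c\,k\cdot V)(1_k,2_q,3_{-l})$&$(14i|3m|2)$\\
g&$Y^i_{01}Y^m_{12}T_{23}Y^i_{34}Y^m_{40}$&$W(1_k,2_q,3_q,4_{-l})$&$(1i|4m|23)$\\
\midrule
h$^*$&$Y^i_{01}Y^m_{12}Y^j_{20}\,t_{in}\lambda_{nmj}$&$\eta\,(\mu_1p+\mu_2s)$&$(1in|2j|m)$\\
i&$Y^i_{01}Y^m_{12}Y^j_{20}\,t_{mn}\lambda_{inj}$&$-\eta\,q\cdot(\mu_1l+\mu_2k)$&$(1i|2j|mn)$\\
j$^*$&$Y^i_{03}T_{31}Y^m_{12}Y^j_{20}\,\lambda_{imj}$&$\mu_3(\mu_1\mu_2-p)+c\,(\mu_1p+\mu_2s)$&$(13i|2j|m)$\\
\bottomrule
\end{tabular}
\end{table}

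Next, write minus the scalar self-energy at momentum $-k$ as $\cP+2(Z\cdot k)\cP^Z$. The cubic, fermion and quartic loops give
\begin{align}
\cP_{ij}&=\int_l\left[\frac{\frac12\lambda_{imn}\lambda_{jmn}}{(u+x_m)(w+x_n)}
-\frac{Y^i_{34}Y^j_{43}\,(\mu_3\mu_4+l\cdot q)}{(u+x_3)(w+x_4)}
-\frac{\frac12\lambda_{ijmm}}{u+x_m}\right],\nonumber\\
s\,\cP^Z_{ij}&=\int_l\left[\frac{\lambda_{imn}t_{mm'}\lambda_{jm'n}\;p}{(u+x_m)(u+x_{m'})(w+x_n)}
+\frac{\left(Y^j_{42}T_{23}Y^i_{34}-Y^i_{42}T_{23}Y^j_{34}\right)k\cdot V(3_l,4_{-q},2_l)}{2(u+x_2)(u+x_3)(w+x_4)}\right].
\end{align}
The two terms in the last numerator come from the two lines of the fermion loop. Inserting these in the one-loop graph, with $G={\rm diag}(G_i)$, we get
\begin{align}
\Gamma_S=\int_k\Big[&Y^i_{01}T_{12}Y^j_{20}\,(\mu_1\mu_2+cs)D_1D_2\,(G\cP G)_{ij}\nonumber\\
&+\eta s\,Y^i_{01}Y^j_{10}\,D_1\left(GtG\cP G+G\cP GtG+G\cP^ZG\right)_{ij}\Big].
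\label{GS}
\end{align}

Tadpoles displace the massive scalars by $\delta\phi_i/16\pi^2$, so that
\be
\Gamma_{\rm tad}=\delta\phi_i\,\frac{\partial\Gamma_1}{\partial\phi_i},\qquad
\delta\phi_i=\frac1{x_i}\left[Y^i_{11}\,\mu_1J(x_1)-\tfrac12\lambda_{imm}J(x_m)\right].
\label{tad}
\ee
The derivative acts through the mass matrices, which change by $Y^i\delta\phi_i$ and $\lambda_{ijm}\delta\phi_i$. The second change amounts to $\cP_{jm}\to\cP_{jm}-\lambda_{ijm}\delta\phi_i$. By Goldstone's theorem this combination vanishes at $s=0$ between two Goldstone bosons, which removes the infrared singularity of eq.~(\ref{GS}).

A gluon can join any two of the lines $f$, $\phi$ and $b$, or return to the same one. The color factors are the Casimirs $C_f$, $C_\phi$, $C_b=\frac43$ and the combinations
\be
C_{f\phi}=\tfrac12(C_b-C_f-C_\phi),\qquad C_{bf}=\tfrac12(C_b+C_f-C_\phi),\qquad C_{b\phi}=\tfrac12(C_b-C_f+C_\phi).
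\ee
In Feynman gauge the six Dirac strings are
\begin{align}
C_f&:\ -E(k)\gamma_\mu E(l)\gamma_\mu E(k),&
C_\phi&:\ (k+l)^2E(k),&
C_{f\phi}&:\ -iE(k)(\slashed k+\slashed l)E(l),\nonumber\\
C_{bf}&:\ -i\gamma_\mu\slashed qE(l)\gamma_\mu E(k),&
C_{b\phi}&:\ -(\slashed k+\slashed l)\slashed qE(k),&
C_b&:\ \gamma_\mu\slashed qE(k)\slashed q\gamma_\mu .
\end{align}
The fourth and fifth have mirror images. The $Z$ enters through eq.~(\ref{insert}) and through the scalar--gluon vertex, where $k+l\to k+l-2tZ$. Taking the traces gives Table~\ref{tg}. The gluon self-energy of the external $b$ is scaleless.

\begin{table}[t]
\centering\small
\caption{$\Gamma_g$, with the conventions of Table~\ref{tY}. The upper block multiplies $Y^i_{01}T_{12}Y^i_{20}$ and the lower block multiplies $\eta\,Y^i_{01}t_{ij}Y^j_{10}$. Here $\nu=\mu_1\mu_2$, $h=(k+l)^2$ and $\xi=(d-2)c$. The label $0$ is a massless line.}
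\label{tg}
\medskip
\begin{tabular}{lll}
\toprule
color&$N$&$(s|u|w)$\\
\midrule
$C_f^*$&$c\,[(d-2)p(x_1-s)-2dx_1s]+\nu\,[d(s-x_1)-2(d-2)p]$&$(112i|1|0)$\\
$C_f$&$c\,[4p^2+(d-4)su]+\xi p(x_1+x_2)+(d-2)\nu^2+\nu\,[\xi(s+u)+2(2-\xi)p]$&$(12i|12|0)$\\
$C_\phi$&$(\nu+cs)h$&$(12ii|i|0)$\\
$C_{f\phi}^*$&$c\,[(x_1-u)s+(x_1-s)p]-\nu h$&$(12i|1i|0)$\\
$C_{bf}^*$&$c\,[4p\,q\!\cdot\! l+(d-6)u\,q\!\cdot\! k]+(d-2)x_1\,q\!\cdot\! l-\nu\,[(2-\xi)\,q\!\cdot\! k+\xi\,q\!\cdot\! l]$&$(1i|12|00)$\\
$C_{bf}^*$&$-(d-2)s\,q\!\cdot\! l-\xi x_1\,q\!\cdot\! k-\nu\,[d\,q\!\cdot\! l-(d-2)\,q\!\cdot\! k]$&$(12i|1|00)$\\
$C_{b\phi}^*$&$-(\nu+cs)(s-u)$&$(12i|i|00)$\\
$C_b$&$c\,[4(q\!\cdot\! k)^2+(d-4)sw]+\nu\xi w$&$(12|i|000)$\\
\midrule
$C_f$&$(d-2)p(x_1-s)-2dx_1s$&$(11ij|1|0)$\\
$C_\phi^*$&$sh$&$(1iij|i|0)$\\
$C_\phi$&$ph$&$(1ij|ij|0)$\\
$C_\phi^*$&$-(s+p)$&$(1ij|i|0)$\\
$C_{f\phi}^*$&$(x_1-u)s+(x_1-s)p$&$(1ij|1j|0)$\\
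$C_{f\phi}$&$-dx_1-(d-2)p$&$(1i|1j|0)$\\
$C_{bf}^*$&$-(d-2)x_1\,q\!\cdot\! k-ds\,q\!\cdot\! l$&$(1ij|1|00)$\\
$C_{b\phi}^*$&$-(s-u)p-2(su-p^2)$&$(1j|ij|00)$\\
$C_{b\phi}^*$&$-s(s-u)$&$(1ij|i|00)$\\
$C_{b\phi}^*$&$d\,q\!\cdot\! k$&$(1j|i|00)$\\
$C_b$&$-(d-2)(2\,q\!\cdot\! k\;q\!\cdot\! l-wp)$&$(1|ij|000)$\\
\bottomrule
\end{tabular}
\end{table}

Current conservation tests both tables. If the masses conserve a charge that circulates around a loop, the insertions along that loop must add up to a total derivative. For rows a--g this follows from
\begin{align}
\mu_1S+k_1\cdot V&=(k_1^2+x_1)(\mu_2\mu_3-k_2\cdot k_3),\nonumber\\
W(1,2,2,3)+\eta\,k_2\cdot V&=(k_2^2+x_2)(\mu_1\mu_3+c\,k_1\cdot k_3),
\end{align}
and for rows h--j it is immediate. For Table~\ref{tg}, set $\mu_1=\mu_2$ and $x_i=x_j$. In each of the six graphs, the upper rows minus $\eta$ times the lower rows then equal $d^{-1}(\partial_k+\partial_l)\cdot X$, where $-i\slashed X$ is the vector part of the integrand without the $Z$.

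\section{Special cases}

Three cases reduce to short formulas. The first two allow comparison with earlier work, and the third has no one-loop counterpart.

(1) Gluon corrections without mixing. Let $x=m_f^2$ and $z=m_\phi^2$. The identity just stated leaves only the terms linear in $\nu$ in Table~\ref{tg}, multiplied by $y^2n_c(g^f_L-g^f_R)$. Let a prime on $D$ or $G$ mean $s\to u$. Cancelling numerators against denominators, these terms become $x\int_k\int_l$ of
\begin{align}
&C_f\left[\frac Gw\left(6D^2D'-8xD^3D'+2DD'^2-4xD^2D'^2\right)+2(d-2)D^3GD'-(2-\xi)D^2GD'^2\right]\nonumber\\
&+\frac hw\,D^2GG'\left(C_\phi G-2C_{f\phi}D'\right)
+2C_{bf}\frac Gw\left[(d-1)D^2D'+(\xi-1)DD'^2\right]-(2-\xi)\,C_b\frac{D^2G'}{w^2}.
\label{qcdint}
\end{align}
The inner integrals $L_n=\int_l(u+x)^{-n}w^{-1}$ are
\be
L_1=\frac1\epsilon+2-\ln\frac x{\mu_R^2}-\Big(1+\frac xs\Big)\ln\Big(1+\frac sx\Big),\qquad
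L_2=\frac1s\ln\Big(1+\frac sx\Big).
\label{inner}
\ee
With $\Delta_\alpha=\alpha x+(1-\alpha)z$, the last term of eq.~(\ref{qcdint}) uses
\be
\int_k\int_l\frac{D^2G'}{w^2}=-\Big(\frac1\epsilon+1\Big)\int_kD^2G
+\int_0^1\frac{\alpha\,d\alpha}{\Delta_\alpha}\ln\frac{\Delta_\alpha}{\alpha(1-\alpha)\mu_R^2}.
\ee
The total pole is $\epsilon^{-1}x\int_k[(9C_f+3C_b)D^2G-12C_fxD^3G-3C_\phi zD^2G^2]$. The usual counterterms of $y^2$, $x$ and $z$ cancel it under the integral sign. The remaining integrals follow from
$\int_0^\infty ds\,(D-G)\ln(1+s/a)=\Li(1-x/a)-\Li(1-z/a)$.

Now use pole masses and the $\overline{\rm MS}$ coupling $y(m_f)$, and define
\be
{\cal A}=\frac{r\,\Li(1-1/r)}{r-1},\qquad
{\cal B}=\frac{\cF\ln r}{r-1},\qquad
{\cal N}=\frac{r\,[\Li(1-1/r)-\ln r]}{(r-1)^2}.
\ee
The terms $C_f$, $C_\phi$, $C_{f\phi}$, $C_{bf}$ and $C_b$ of eq.~(\ref{qcdint}) give, in that order,
\[
4{\cal N}-\tfrac32\cF,\qquad 4{\cal N}+4\cF,\qquad 8{\cal N}-6\cF+6{\cal B},\qquad 8\cF-6{\cal A},\qquad 2{\cal N}+\tfrac32\cF .
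\]
Equation~(\ref{cline}) therefore holds at ${\cal O}(\alpha_s)$ with
\begin{gather}
\cF\to\cF+\frac{\alpha_s}{4\pi}\left(C_f\cF_f+C_\phi\cF_\phi+C_b\cF_b\right),\label{qcd}\\
\cF_f=\tfrac{11}2\cF-3{\cal A}-3{\cal B},\qquad
\cF_\phi=3\cF+3{\cal A}-3{\cal B},\qquad
\cF_b=\tfrac52\cF-3{\cal A}+3{\cal B}+6{\cal N}.\nonumber
\end{gather}
The same factor applies to the case of degenerate masses with mixing considered in ref.~\cite{Cline}, because only the coupling prefactor changes. At $r=1$ the relative correction is $(\alpha_s/4\pi)[6C_\phi-\frac72(C_f+C_b)]$. This is $+\frac56\alpha_s/\pi$ for a chargino and a squark, and $-\frac73\alpha_s/\pi$ for a quark and a colorless scalar.

Two combinations of these functions appear in ref.~\cite{DS}, and both agree. The function $\cF_\phi$ is $f_3$ of their eq.~(16), and $\cF_f+\cF_b-8\cF$ is $f_2^u$ of their eq.~(19). The term $-8\cF$ converts $y$ to the pole top mass. As $r\to\infty$ the second combination tends to $-\pi^2$, giving the standard model factor $1-\pi\alpha_s/3$~\cite{QCDSM}. A third combination is implicit in the chargino result of ref.~\cite{BBKU}, with which I have not compared.

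(2) The standard model. Take the generator $T_3-\frac12Q+B$, where $B$ is baryon number. It vanishes on $b_L$, $t_R$ and the charged Goldstone boson, and equals $\frac12$ on $t_L$. Write
\be
\delta g^b_L=\frac{m_t^2}{16\pi^2v^2}\,(1+\kappa\rho),\qquad \kappa=\frac{y_t^2}{16\pi^2},\qquad y_t^2=\frac{2m_t^2}{v^2},
\ee
and set $m_t=\mu_R=1$ and $J=J(1)$. First let $m_H=0$. Integration by parts gives $L_2=-[J'(1)+(d-3)L_1]D$ and $\int_lD'/w^2=-[(d-3)L_1+2L_2]D$. The contributions to $\rho$ are then
\begin{align}
\hbox{rows b, d}:&\quad\int_k\frac{D^2}s\left[cL_1+(1+\eta-cs)L_2\right],\nonumber\\
\hbox{row c}:&\quad-\int_k\frac{D^3}s\left[2(s-1)L_1-2J+sL_0\right],\nonumber\\
\Gamma_S\hbox{ with tadpole}:&\quad N_c\int_k\frac1{s^2}\left[cD(L_1+J)-D^2\big((s+1)L_1+J\big)\right],
\end{align}
where $L_0=1/\epsilon+2-\ln s$ is the massless bubble. In terms of the pole mass and the Fermi constant, the bare parameters and the wave function factor are
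\be
m_0^2=1+\kappa\Big(\frac3{2\epsilon}+4\Big),\qquad
y_0^2=\frac{2m_0^2}{v^2}\Big[1+\kappa N_c\Big(\frac1\epsilon+\frac12\Big)\Big],\qquad
\frac{\delta Z_1}{y_t^2}=\frac1{2\epsilon}+\frac34 .
\ee
All poles cancel under the integral sign, and the finite $N_c$ terms add up to zero. Rows b and d leave $\zeta_2-\frac54$, and row c leaves $\frac52-2\zeta_2$. The mass counterterm gives $4$ and $\delta Z_1$ gives $-\frac34$. Hence
\be
2\rho=9-\pi^2/3,
\ee
which is the result of ref.~\cite{Barbieri}.

For $a=m_H^2/m_t^2\neq0$ the cubic graphs enter as well. The coefficient of each $I$ can be read from eq.~(\ref{reduce}), because eq.~(\ref{basis}) gives $I\propto\sqrt\Delta$ at $d=4$, up to products of $J$'s. Rows b, c, d, i and j contribute to the coefficient of $I(1,1,a)$ in $\rho$ the amounts
\[
\frac{a-2}4,\qquad a-1+\frac1{2a}+\frac3{2(a-4)},\qquad 1-\frac{3a}8-\frac1{2a},\qquad\frac a4,\qquad\frac{a(2-a)}2 .
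\]
The same rows and the cubic term of $\cP$ give the coefficient of $I(1,0,a)$. The result is
\be
2\rho\supset\frac{a^3-\frac{33}4a^2+18a-7}{4-a}\,I(1,1,a)+(a-1)\Big(4a-\frac74\Big)I(1,0,a).
\ee
This reproduces the polynomials multiplying the two dilogarithmic functions in the result of ref.~\cite{FTJ} for arbitrary Higgs mass.

(3) Unmixed vectorlike particles. Let a Dirac doublet $f$ and a complex singlet $\phi$ couple to the third-generation doublet through $y\,\bar Q_Lf_R\phi$. Assume that they carry a conserved number of their own and that $f$ has no Higgs coupling. Their quantum numbers can be those of a higgsino and a right-handed top squark. Equation~(\ref{cline}) vanishes for this model, so the two-loop term is the leading one in the gaugeless limit.

Choose the generator to vanish on $Q_L$, $f$ and $\phi$. It is then $-\frac12$ on $t_R$ and $+\frac12$ on the negative Goldstone boson. Only two effects involve $y$.

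The first is the top loop in $\cP^Z$ for the scalar $\phi$. Let $x_t=m_t^2$, and let $n_\phi$ be the color factor of the $\phi$ self-energy, equal to $3n_c$ divided by the number of colors of $\phi$. Equation~(\ref{GS}) gives the convergent integral
\be
\delta g_{(y^4)}=-\frac{n_cn_\phi\,y^4x_t}{4(16\pi^2)^2}\int_k\int_l
\frac{k\cdot q}{(s+x_f)(s+x_\phi)^2(u+x_t)^2(w+x_f)}.
\label{y4}
\ee
At fixed $k$, pair $q$ with $-q$. The member with $k\cdot q>0$ has the smaller $u=(k-q)^2$, so the integral is positive. Thus $\delta g_{(y^4)}<0$, and this term raises $R_b$ for all masses.

The second effect is the self-energy of $Q_L$,
\be
\sigma(s)=-\frac{n_cy^2}{16\pi^2}\int_0^1d\alpha\,\alpha\ln\left[\alpha x_\phi+(1-\alpha)x_f+\alpha(1-\alpha)s\right]+{\rm const}.
\ee
It enters the standard model graph through the nested rows and $\delta Z_1$. In eq.~(\ref{oneloop}) it shifts the squared top mass by $\delta x(s)=x_t[\sigma(-x_t)-\sigma(s)]$, and multiplies $y_t^2$ by $1+\sigma(-x_t)-\sigma(0)$. The mass shift changes the graph by the relative amount $\frac12\int_0^\infty ds\,\delta x\,(s-x_t)/(s+x_t)^3$. Integrating by parts,
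\be
\delta g_{(y^2y_t^2)}=\frac{y_t^2}{32\pi^2}\left[\sigma(-x_t)-\sigma(0)-\frac{x_t}2\int_0^\infty\frac{s\,\sigma'(s)\,ds}{(s+x_t)^2}\right].
\label{y2}
\ee
Since $\sigma'<0$, this term lowers $R_b$ whenever $m_t<m_f+m_\phi$.

For $m_f=m_\phi=m\gg m_t$, set $\ell=\ln(m^2/m_t^2)$ and $\beta=\alpha(1-\alpha)$. At leading power the integral in eq.~(\ref{y4}) is $m^{-2}\int_0^1d\alpha\,\alpha^2(\ell-\ln\beta-\frac32)$. The bracket in eq.~(\ref{y2}) is $n_cy^2m_t^2/(16\pi^2m^2)$ times $\frac1{12}+\frac14\int_0^1d\alpha\,\beta(\ell-\ln\beta-1)$. Their sum gives
\be
\delta g^b_L=\frac{n_cy^2}{(16\pi^2)^2}\,\frac{m_t^2}{48m^2}
\left[y_t^2\Big(\ell+\frac83\Big)-4n_\phi y^2\Big(\ell+\frac23\Big)\right].
\label{vl}
\ee
The net effect raises $R_b$ if $n_\phi y^2>y_t^2$. It must be added to the one-loop term of order $m_Z^2/m^2$ given in ref.~\cite{Cline}. For higgsino quantum numbers and $m=1$~TeV, the $y^4$ term is about $0.2\,y^2$ times that term, so it is comparable for $y\approx2$.

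\section{Conclusions}

Equation~(\ref{main}) gives the two-loop shift of the $Zb\bar b$ coupling for any renormalizable model of scalars and fermions in which $b$ does not mix. The only inputs are the masses, charges and couplings. To my knowledge, the general Yukawa and scalar terms, the gluon terms for mixed colored fermions, and eqs.~(\ref{y4})--(\ref{vl}) have not been given before. Supersymmetric gluino and squark corrections are included, since they are Yukawa and quartic interactions. For these one must apply the known one-loop shifts of the supersymmetric coupling relations in $\overline{\rm MS}$~\cite{MV}.

All the checks above are analytic. The comparisons with earlier work test the nested and cubic graphs, the scalar self-energy and the unmixed gluon graphs. The crossed graphs and the other gluon terms have been checked only against current conservation. Two-loop terms suppressed by electroweak gauge couplings, including those of relative order $m_Z^2/m^2$, are not included.

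\begin{thebibliography}{99}
\bibitem{BBCLN} P.~Bamert, C.P.~Burgess, J.M.~Cline, D.~London and E.~Nardi, Phys.\ Rev.\ D {\bf 54}, 4275 (1996), hep-ph/9602438.
\bibitem{Cline} J.M.~Cline, hep-ph/9606232.
\bibitem{BG} J.~Brod and M.~Gorbahn, arXiv:1903.05116.
\bibitem{Barbieri} R.~Barbieri, M.~Beccaria, P.~Ciafaloni, G.~Curci and A.~Vicer\'e, Phys.\ Lett.\ B {\bf 288}, 95 (1992), hep-ph/9205238.
\bibitem{FTJ} J.~Fleischer, O.V.~Tarasov and F.~Jegerlehner, Phys.\ Lett.\ B {\bf 319}, 249 (1993).
\bibitem{QCDSM} J.~Fleischer, O.V.~Tarasov, F.~Jegerlehner and P.~Raczka, Phys.\ Lett.\ B {\bf 293}, 437 (1992); G.~Buchalla and A.J.~Buras, Nucl.\ Phys.\ B {\bf 398}, 285 (1993).
\bibitem{Dubovyk} I.~Dubovyk, A.~Freitas, J.~Gluza, T.~Riemann and J.~Usovitsch, arXiv:1610.07059.
\bibitem{DS} G.~Degrassi and P.~Slavich, Phys.\ Rev.\ D {\bf 81}, 075001 (2010), arXiv:1002.1071.
\bibitem{BBKU} C.~Bobeth, A.J.~Buras, F.~Kr\"uger and J.~Urban, Nucl.\ Phys.\ B {\bf 630}, 87 (2002), hep-ph/0112305.
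\bibitem{BGT} See, for example, L.~Born, A.~Greljo and A.E.~Thomsen, arXiv:2604.26817.
\bibitem{general} S.P.~Martin, hep-ph/0312092 and hep-ph/0509115; M.D.~Goodsell and S.~Pa{\ss}ehr, arXiv:1910.02094.
\bibitem{vacuum} C.~Ford, I.~Jack and D.R.T.~Jones, Nucl.\ Phys.\ B {\bf 387}, 373 (1992); A.I.~Davydychev and J.B.~Tausk, Nucl.\ Phys.\ B {\bf 397}, 123 (1993). Our $I_{\rm ren}$ is the function $I$ of S.P.~Martin, Phys.\ Rev.\ D {\bf 65}, 116003 (2002).
\bibitem{MV} S.P.~Martin and M.T.~Vaughn, Phys.\ Lett.\ B {\bf 318}, 331 (1993).
\end{thebibliography}
\end{document}
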